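# On Subgroups of SO(3) Generated by Rotations of Finite Order

Claude

*Autonomous unpublished manuscript*

**Abstract**

Radin and Sadun gave presentations for the groups generated by two rotations of finite order whose axes meet at a rational multiple of $\pi$. All their groups are discrete over a 2-adic field. We allow an arbitrary angle, and classify the groups that are discrete over some $\ell$-adic field. Besides free products and the groups of Radin and Sadun, there are explicit families of amalgams at exactly eleven irrational angles. We also extend the rational-angle classification to any number of coplanar axes. For irrational angles with rational cosine, we determine which of the groups are free products and which are virtually free.

## §1. Introduction

Let $A$ and $B$ be rotations of orders $p,q\ge2$, about axes that meet at the origin at an angle $\theta\in(0,\pi/2]$, and let $G_\theta(p,q)$ be the group they generate. Call an angle *rational* if it is a rational multiple of $\pi$. Radin and Sadun [RS2] found a presentation of $G_\theta(p,q)$ for every rational $\theta$, building on the orthogonal case that arose from tilings [CR, RS1]. We extend their classification to arbitrary angles, and to arbitrarily many generators.

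Conway, Radin and Sadun [CRS] studied relations at *geodetic* angles, those with $\cos^2\theta\in\mathbb Q$, and brought out the role of the Platonic solids. We claim no priority for individual geodetic examples. The arithmetic of the orthogonal case was developed in [S2, IJ]. Kato [K1, K2] and van der Put and Voskuil [PV] described discrete $\ell$-adic groups as amalgams, and the amalgams in our Theorem 2 occur in Kato's list of triangle groups. Conder and Schillewaert [CS] classified discrete two-generator subgroups of $PSL_2$ over local fields, under hypotheses that leave open torsion at the residue characteristics 2, 3 and 5. That torsion is the source of all the infinite groups below other than free products.

Write $R_L^\phi$ for rotation by $\phi$ about the line $L$, $D_n$ for the dihedral group of order $2n$, and $[p,q]$ for the least common multiple. The rotation groups of the Platonic solids are $A_4$, $S_4$ and $A_5$.

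An *$\ell$-adic place* is a field isomorphism $\mathbb C\to\overline{\mathbb Q}_\ell$, where $\ell$ is prime. It gives a valuation $v$ on $\mathbb C$ with $v(\ell)=1$. Every embedding of a finitely generated subfield of $\mathbb C$ in $\overline{\mathbb Q}_\ell$ extends to a place. A place carries a finitely generated subgroup of $SO(3)$ into $SO(3,K)$, for some finite extension $K$ of $\mathbb Q_\ell$. We call the subgroup *discrete at $v$* if its image is discrete.

For $n\geq2$ put
$$r(n)=\begin{cases}\dfrac1{\ell^{k-1}(\ell-1)}&n=\ell^k,\\ 0&\text{otherwise,}\end{cases}\qquad \bar r(n)=\begin{cases}\dfrac1{\ell-1}&\ell\mid n,\\ 0&\text{otherwise.}\end{cases}$$
Thus $\bar r(n)$ is the largest value of $r$ on the divisors of $n$. Finally put
$$d(\theta)=\max\{0,\ v(2/\sin\theta)\}.\tag{1}$$
In outline, our results are as follows.

**"Theorem"** *Any finite set of rotations of finite order, about coplanar axes at rational angles, generates an explicit amalgam of cyclic, dihedral and octahedral groups. For arbitrary $\theta$, the group $G_\theta(p,q)$ is discrete at some place exactly when $d(\theta)>\bar r(p)+\bar r(q)$ at some place, or $\theta$ is rational, or $(\theta,p,q)$ belongs to one of an explicit list of Platonic families. In each case the group is an explicit amalgam of finite groups.*

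The first assertion is Theorem 1, in §2. The second is Theorem 3, in §3, which is our main result. In §4 we show that discreteness is automatic for large classes of angles and orders (Theorem 4), and that it cannot be dispensed with in general (Theorem 5). We do not obtain presentations for the groups that are discrete at no place.

The proofs use a tree. Fix a place and identify $\mathbb C$ with $\overline{\mathbb Q}_\ell$. Stereographic projection embeds $SO(3)$ in $PGL_2(\mathbb C)$, which acts by isometries on the tree $\mathcal T$ of discs
$$\Delta(a,t)=\{w: v(w-a)\ge t\},\qquad a\in\mathbb C,\ t\in\mathbb R.$$
Concentric discs are at distance $|t-t'|$. This tree is the union of the locally finite Bruhat–Tits trees of the finite extensions of $\mathbb Q_\ell$ [S1]. Every finite group fixes a point of $\mathcal T$. A finitely generated group is discrete if and only if one point stabilizer is finite, and then all are.

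A line $L$ through the origin meets the sphere in two points, which are ends of $\mathcal T$. Let $\bar L$ be the geodesic joining them. We need two standard lemmas; compare [K2] and [S1].

**Lemma 1:** *A rotation of order $n$ about $L$ fixes exactly the points within distance $r(n)$ of $\bar L$. If $L$ and $L'$ meet at the angle $\theta$, the distance between $\bar L$ and $\bar L'$ is $d(\theta)$.*

Proof: Take the ends of $\bar L$ to be $0$ and $\infty$. The rotation is $w\mapsto\zeta w$, with $v(1-\zeta)=r(n)$. It fixes $\Delta(a,t)$ if and only if $t-v(a)\le v(1-\zeta)$, and the distance from this disc to $\bar L$ is $\max\{0,t-v(a)\}$.

We may take the ends of $\bar L'$ to be $u=\tan(\theta/2)$ and $-1/u$, so that $u+1/u=2/\sin\theta$. If $v(u)\neq0$, both geodesics contain $\Delta(0,0)$, and $v(u+1/u)<0$. If $v(u)=0$, their distance is $v(u+1/u)$. ∎

**Lemma 2:** *Let a group act by isometries on a tree, and let $Y$ be a finite tree. To each vertex $y$ of $Y$ attach a finite subgroup $H_y$ and a point $x_y$ that it fixes. To each edge $e=\{y,y'\}$ attach an interior point $m_e$ of $[x_y,x_{y'}]$. Assume:*

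1. *The point $m_e$ has the same stabilizer $H_e$ in $H_y$ and in $H_{y'}$.*
2. *If $e\ne e'$ are edges at $y$, then no $H_y$-translate of $m_{e'}$ lies on $[x_y,m_e]$.*

*Then the group generated by the $H_y$ is their free product amalgamated along the $H_e$, and the stabilizer of $x_y$ in it is $H_y$.*

Proof: Let $\Pi$ be the abstract amalgam. Let $K_y$ be the union of the $H_y$-translates of the segments $[x_y,m_e]$, for $e$ at $y$. By the two assumptions, the points $hm_e$ are distinct leaves of $K_y$, indexed by the edges $e$ and the cosets $hH_e$.

In the Bass–Serre tree of $\Pi$, replace each vertex $gH_y$ by a copy of $K_y$, and glue adjacent copies at the corresponding leaves. The resulting tree $Z$ maps equivariantly to the given tree, and the map is injective on each copy. At a gluing point exactly two copies meet, and their images leave in different directions. So reduced paths map to geodesics, and the map is injective.

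An element of $\Pi$ whose image fixes $x_y$ therefore fixes the corresponding point of $Z$, and so lies in $H_y$. In particular $\Pi$ injects. ∎

To find a presentation, we first use conjugation to remove redundant generators, and then apply Lemma 2. Applied to $\mathcal T$, that lemma also proves discreteness. Conversely, to restrict the discrete cases, we use the fact that in a discrete group two rotations with a common fixed point generate a finite group.

## §2. The structure of groups with coplanar axes.

Call a line in the $x$-$y$ plane *rational* if it passes through the origin at a rational angle to the $x$-axis. Write $L^\perp$ for the perpendicular line in that plane. The rotations of finite order about the $z$-axis, together with the half-turns about rational lines, form a locally finite group $O$.

A *system* consists of a finite subgroup $W\subset O$ and rotations $B_i=R_{L_i}^{2\pi/p_i}$ about rational lines $L_1,\dots,L_k$, such that $W$ contains $R_{L_i}^\pi$ whenever $p_i$ is even. Its group is $G=\langle W,B_1,\dots,B_k\rangle$. Any finite set of rotations of finite order about rational lines and the $z$-axis gives a system with the same group: let $W$ be generated by the given rotations about the $z$-axis and the required half-turns.

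Consider three moves.

- **M1.** If $L_j\in WL_i$ with $j\ne i$, discard $B_j$ and replace $p_i$ by $[p_i,p_j]$.
- **M2.** If $4\mid p_i$ and $L_j\in WL_i^\perp$ with $j\neq i$, discard $B_j$ and adjoin $R_z^{2\pi/p_j}$ to $W$.
- **M3.** If $4\mid p_i$, $p_i>4$ and $L_i^\perp\in WL_i$, adjoin $R_z^{2\pi/p_i}$ to $W$ and replace $p_i$ by 4.

Each move produces a system with the same group. For M1, conjugate by an element of $W$. For M2 and M3, conjugate also by the quarter-turn about $L_i$, which exchanges $L_i^\perp$ with the $z$-axis and is still available after the move. Each move lowers $(k,\sum p_i)$ lexicographically. So we reach a *reduced* system, to which no move applies.

For a reduced system, let $J_i$ be the stabilizer in $W$ of the line $L_i$ if $4\nmid p_i$, and of the unordered pair $\{L_i,L_i^\perp\}$ if $4\mid p_i$. Put $V_i=\langle B_i,J_i\rangle$.

**Theorem 1:** *The group of a reduced system is the free product of $W,V_1,\dots,V_k$, with $W$ and $V_i$ amalgamated along $J_i$. It is discrete at every 2-adic place. The factors are as follows.*

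1. *If $4\mid p_i$ and $L_i^\perp\in WL_i$, then $J_i=D_4$ and $V_i=S_4$.*
2. *Otherwise $J_i$ lies in the group $D_2$ of half-turns about $L_i$, $L_i^\perp$ and the $z$-axis, and $V_i=\langle B_i\rangle J_i$ is cyclic or dihedral.*

Proof: In case 1 we have $p_i=4$, by M3. The group $J_i$ contains the half-turns about $L_i$ and $L_i^\perp$, and an element exchanging these lines. So $J_i=D_4$ and $V_i=S_4$. In case 2, $J_i$ preserves $L_i$, and so normalizes $\langle B_i\rangle$.

Fix a 2-adic place, and let the $z$-axis have ends $0,\infty$. A rational line $L$ has ends $\pm u$, where $u$ is a root of unity, and $L^\perp$ has ends $\pm\sqrt{-1}\,u$. For $0\le t\le1$, the disc $\Delta(u,t)$ is at distance $1-t$ from $\bar L$. The group $W$ acts by maps $w\mapsto\zeta w^{\pm1}$. It fixes $o=\Delta(0,0)$, and $g\Delta(u,t)=\Delta(gu,t)$ for $g\in W$.

For a root of unity $\zeta\ne1$, the value $v(1-\zeta)$ is $1$ if $\zeta=-1$, is $1/2$ if $\zeta^2=-1$, and is at most $1/4$ otherwise. Hence, for rational lines $L,L'$ with ends $u,u'$,
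$$\begin{aligned}\Delta(u,2/3)=\Delta(u',2/3)&\iff L'=L,\\ \Delta(u,1/3)=\Delta(u',1/3)&\iff L'\in\{L,L^\perp\}.\end{aligned}\tag{2}$$

We apply Lemma 2 to a star whose center carries $W$ and $o$. Let $u_i$ be an end of $L_i$. Put $m_i=\Delta(u_i,t_i)$, where $t_i=1/3$ if $4\mid p_i$ and $t_i=2/3$ otherwise. By (2), the stabilizer of $m_i$ in $W$ is $J_i$.

In case 1 take $x_i=\Delta(u_i,1/2)$. This point is fixed by $J_i$, and by $B_i$ because $r(4)=1/2$. The point $m_i$ is at distance $2/3$ from $\bar L_i$, so $B_i$ moves it. Since $D_4$ is maximal in $S_4$, the stabilizer of $m_i$ in $V_i$ is $J_i$.

In case 2 take $x_i=\Delta(u_i,1)$, which $V_i$ fixes. By Lemma 1, the only nontrivial power of $B_i$ that can fix $m_i$ is the half-turn, and when there is such a power it lies in $J_i$. So again the stabilizer of $m_i$ in $V_i=\langle B_i\rangle J_i$ is $J_i$.

Finally, suppose that $gm_j\in[o,m_i]$ with $g\in W$ and $j\ne i$. Then $\Delta(gu_j,t_j)=\Delta(u_i,t_j)$. By (2), either $L_i=gL_j$, or $4\mid p_j$ and $L_i=gL_j^\perp$. This contradicts reducedness, so Lemma 2 applies. ∎

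The case $k=2$ recovers the classification in [RS2]. For an example with $k=3$, take orders $4,6,5$ about lines at angles $0,\pi/6,\pi/7$. Then $W=D_6$, move M2 discards the second generator, and $G=D_4*_{D_2}D_6*_{\mathbb Z_2}D_5$.

## §3. The structure of $G_\theta(p,q)$.

We begin with the finite groups. If $G_\theta(p,q)$ is dihedral, then $\theta$ is rational. So for irrational $\theta$, a finite $G_\theta(p,q)$ is $A_4$, $S_4$ or $A_5$. Two half-turns in a finite group have axes at a rational angle, so we need only consider pairs of symmetry axes of which at least one has odd order.

Let $\tau=(1+\sqrt5)/2$. Up to signs and cyclic permutations of the coordinates, the axes of the cube are $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. The icosahedron has 5-fold axes $(0,1,\tau)$, 3-fold axes $(1,1,1)$ and $(0,\tau,\tau^{-1})$, and 2-fold axes all equivalent to $(1,0,0)$. Taking inner products gives Table 1. Its last column lists the nonzero values $d_\ell$ of (1) at $\ell$-adic places. These depend only on $\ell$, because $\tau$ is a unit.

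**Table 1.** The finite groups at irrational angles.

| $\cos^2\theta$ | orders | group | $4/\sin^2\theta$ | nonzero $d_\ell$ |
|---|---|---|---|---|
| $1/9$ | $3,3$ | $A_4$ | $9/2$ | $d_3=1$ |
| $5/9$ | $3,3$ | $A_5$ | $9$ | $d_3=1$ |
| $1/5$ | $5,5$ | $A_5$ | $5$ | $d_5=1/2$ |
| $1/3$ | $2,3$ or $4,3$ | $A_4$ or $S_4$ | $6$ | $d_2=1/2,\ d_3=1/2$ |
| $2/3$ | $2,3$ | $S_4$ | $12$ | $d_2=1,\ d_3=1/2$ |
| $\tau^{\pm2}/3$ | $2,3$ | $A_5$ | $12\tau^{\pm2}$ | $d_2=1,\ d_3=1/2$ |
| $\tau^{\pm1}/\sqrt5$ | $2,5$ | $A_5$ | $4\sqrt5\,\tau^{\pm1}$ | $d_2=1,\ d_5=1/4$ |
| $\tau^{\pm3}/(3\sqrt5)$ | $3,5$ | $A_5$ | $3\sqrt5\,\tau^{\pm1}$ | $d_3=1/2,\ d_5=1/4$ |

For a rational angle $\theta$, formula (1) gives
$$d(\theta)=0\quad(\ell\text{ odd}),\qquad d(\theta)=2-v(1-e^{2i\theta})\quad(\ell=2).\tag{3}$$
So all eleven angles in Table 1 are indeed irrational.

Next we enlarge a Platonic group along one of its axes. For even $n$ define
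$$\mathrm{Tet}(n)=\begin{cases}A_4*_{D_2}D_n&n\equiv2\pmod 4,\\ S_4*_{D_4}D_n&4\mid n,\end{cases}$$
$$\mathrm{Oct}(n)=\begin{cases}S_4*_{D_2}D_n&n\equiv2\pmod4,\\ S_4*_{D_4}D_n*_{D_4}S_4&n\equiv4\pmod8,\\ S_4*_{D_4}D_n&8\mid n,\end{cases}$$
$$\mathrm{Ico}(n)=\begin{cases}A_5*_{D_2}D_n&n\equiv2\pmod4,\\ A_5*_{A_4}S_4*_{D_4}D_n&4\mid n.\end{cases}$$
The amalgamated subgroups are specified in the following proof.

**Theorem 2:** *Let $L$ be an $\ell$-fold axis of a Platonic rotation group $P$, with $\ell$ prime, and let $\ell\mid n$. Then $H=\langle P,R_L^{2\pi/n}\rangle$ is discrete at every $\ell$-adic place, and has the following structure.*

1. *If $\ell$ is odd, then $H=A_4*_{\mathbb Z_3}\mathbb Z_n$ for $P=A_4$, and $H=P*_{D_\ell}D_n$ otherwise.*
2. *If $\ell=2$ and $P=A_4$, then $H=\mathrm{Tet}(n)$.*
3. *If $\ell=2$, $P=S_4$, and $L$ joins midpoints of opposite edges of the cube, then $H=\mathrm{Oct}(n)$.*
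4. *If $\ell=2$ and $P=A_5$, then $H=\mathrm{Ico}(n)$.*

Proof: In case 1, let $x$ be a point fixed by $P$. It is within $1/(\ell-1)$ of the geodesic of every $\ell$-fold axis. By the first three rows of Table 1, these geodesics are pairwise at distance $2/(\ell-1)$. So $x$ is at distance exactly $1/(\ell-1)$ from each, and they lie in different directions from $x$.

Let $P_L$ be the stabilizer of $L$ in $P$, which is $\mathbb Z_3$ for $P=A_4$ and $D_\ell$ otherwise. The point $y$ of $\bar L$ nearest to $x$ is fixed by $N=\langle R_L^{2\pi/n}\rangle P_L$. Choose $m\in(x,y)$ at distance greater than $r(\ell^2)$ from $y$. Its stabilizer in $P$ is $P_L$. The nontrivial powers of $R_L^{2\pi/n}$ that fix $m$ have order $\ell$, and so lie in $P_L$. Thus its stabilizer in $N$ is also $P_L$, and Lemma 2 gives $H=P*_{P_L}N$.

In case 2, take $L$ to be the $z$-axis, and the other 2-fold axes to be the $x$- and $y$-axes. By the proof of Theorem 1, the group $S_4$ of this frame fixes $c=\Delta(1,1/2)$, and $D_n=\langle R_z^{2\pi/n},R_x^\pi\rangle$ fixes $o$. The stabilizer of $m=\Delta(1,1/3)$ in $S_4$ is $D_4$, so in $A_4$ it is $D_2$. Its stabilizer in $D_n$ is $D_4$ if $4\mid n$, and $D_2$ otherwise. Apply Lemma 2 to $A_4$ and $D_n$ if $4\nmid n$. If $4\mid n$, then $H$ contains $S_4$, and we apply it to $S_4$ and $D_n$.

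In case 3, $H$ is the group of the system with $W=D_4$, a quarter-turn about the $x$-axis, and a rotation of order $n$ about the line $L$ at angle $\pi/4$. If $4\nmid n$, this system is reduced. If $4\mid n$, we use M3 to reach $W=D_n$ with two quarter-turns. Move M1 then applies exactly when $8\mid n$. In each case Theorem 1 gives $\mathrm{Oct}(n)$.

In case 4, the fifteen 2-fold axes form five orthogonal frames. Choose coordinates as in case 2, so that $A_4$ is the stabilizer of the coordinate frame. A fixed point $x$ of $A_5$ is equidistant from the fifteen geodesics, at a distance at most $r(2)=1$. Axes in different frames meet at angles $\pi/5$, $\pi/3$ or $2\pi/5$, so by (3) their geodesics are at distance 2. Hence the common distance is 1, and different frames lie in different directions from $x$.

The three coordinate geodesics lie in three different directions from $c$, each at distance $1/2$. Being equidistant from them, $x$ lies in none of these directions. So $x$ is at distance $1/2$ from $c$, and the segments from $x$ to all three pass through $c$. It follows that each point of $(x,c]$ has stabilizer $A_4$ in $A_5$, and therefore that $m$ has stabilizer $D_2$. For $4\nmid n$, Lemma 2 now gives $A_5*_{D_2}D_n$.

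For $4\mid n$, use the chain $A_5,S_4,D_n$ at the points $x,c,o$. The edge points are the midpoint $m'$ of $[x,c]$, and $m$. The point $m'$ is at distance $3/4$ from $\bar L$, so the quarter-turn about $L$ moves it, and its stabilizer in $S_4$ is $A_4$. The $S_4$-translates of $m$ lie in the three coordinate directions from $c$, and those of $m'$ lie in other directions. So both assumptions of Lemma 2 hold. ∎

**Theorem 3:** *Let $p,q\ge2$, and let $\theta\in(0,\pi/2]$ be arbitrary. Then $G=G_\theta(p,q)$ is discrete at some place if and only if one of the following holds.*

1. *At some place, $d(\theta)>\bar r(p)+\bar r(q)$. Then $G=\mathbb Z_p*\mathbb Z_q$.*
2. *The angle $\theta$ is rational. Then $G$ is given by Theorem 1.*
3. *The angle and the unordered pair $\{p,q\}$ appear in Table 2. Then $G$ is the group shown there.*

**Table 2.**

| $\cos^2\theta$ | $\{p,q\}$ | $G$ |
|---|---|---|
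| $1/9$ | $3\mid p,\ 3\mid q$ | $A_4*_{\mathbb Z_3}\mathbb Z_{[p,q]}$ |
| $5/9$ | $3\mid p,\ 3\mid q$ | $A_5*_{D_3}D_{[p,q]}$ |
| $1/5$ | $5\mid p,\ 5\mid q$ | $A_5*_{D_5}D_{[p,q]}$ |
| $1/3$ | $\{2,n\},\ 3\mid n$ | $A_4*_{\mathbb Z_3}\mathbb Z_n$ |
| $1/3$ | $\{4,n\},\ 3\mid n$ | $S_4*_{D_3}D_n$ |
| $1/3$ | $\{3,n\},\ 2\mid n$ | $\mathrm{Tet}(n)$ |
| $2/3$ | $\{2,n\},\ 3\mid n$ | $S_4*_{D_3}D_n$ |
| $2/3$ | $\{3,n\},\ 2\mid n$ | $\mathrm{Oct}(n)$ |
| $\tau^{\pm2}/3$ | $\{2,n\},\ 3\mid n$ | $A_5*_{D_3}D_n$ |
| $\tau^{\pm2}/3$ | $\{3,n\},\ 2\mid n$ | $\mathrm{Ico}(n)$ |
| $\tau^{\pm1}/\sqrt5$ | $\{2,n\},\ 5\mid n$ | $A_5*_{D_5}D_n$ |
| $\tau^{\pm1}/\sqrt5$ | $\{5,n\},\ 2\mid n$ | $\mathrm{Ico}(n)$ |
| $\tau^{\pm3}/(3\sqrt5)$ | $\{5,n\},\ 3\mid n$ | $A_5*_{D_3}D_n$ |
| $\tau^{\pm3}/(3\sqrt5)$ | $\{3,n\},\ 5\mid n$ | $A_5*_{D_5}D_n$ |

Proof: In case 1, the shortest segment between the two geodesics contains a point farther than $\bar r(p)$ from the first and farther than $\bar r(q)$ from the second. No nontrivial power of $A$ or $B$ fixes this point, so Lemma 2 applies. Case 2 is covered by Theorem 1.

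For case 3, consider first the top three rows of Table 2, with $\ell=3,3,5$ respectively. The rotations $A^{p/\ell}$ and $B^{q/\ell}$ generate the group $P$ of Table 1. Since $P$ is transitive on its $\ell$-fold axes, $G=\langle P,R_L^{2\pi/[p,q]}\rangle$, where $L$ is the axis of $A$.

Every other row has the form $\{b,n\}$ with $\ell\mid n$. The generator of order $b$, together with a power of order $\ell$ of the other generator, generates the group $P$ of Table 1. So $G=\langle P,R_L^{2\pi/n}\rangle$, where $L$ is the axis of the second generator. In all rows, Theorem 2 gives the structure and the discreteness.

Conversely, suppose that $G$ is discrete at an $\ell$-adic place, that $\theta$ is irrational, and that $d(\theta)\le\bar r(p)+\bar r(q)$ at this place. Call a pair of divisors $a\mid p$, $b\mid q$, both greater than 1, *close* if $r(a)+r(b)\ge d(\theta)$. By Lemma 1, the subgroups of orders $a$ and $b$ then have a common fixed point, so they generate a finite group. Thus every close pair appears in Table 1 with the angle $\theta$. A close pair exists, by the definition of $\bar r$.

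If $d(\theta)=0$, then $(p,q)$ is close. So $G$ is finite, and it appears in Table 2.

If $d(\theta)>0$, then $\ell$ is one of the primes in the last column of Table 1, and it divides $p$ or $q$. In the first three rows $d(\theta)=2/(\ell-1)$, which forces $\ell$ to divide both. In the remaining rows $d(\theta)\le1/(\ell-1)=r(\ell)$. If, say, $\ell\mid q$, then $(p,\ell)$ is close, and so $\{p,\ell\}$ is a pair of orders listed for $\theta$ in Table 1. Running through these pairs gives exactly the remaining rows of Table 2. ∎

Case 1 holds whenever $\cos\theta$ is transcendental, since $v(2/\sin\theta)$ can then be made arbitrarily large.

## §4. The structure of $G_\theta(p,q)$ for definite angles.

Call $\theta$ *definite* if $\cos\theta$ is algebraic and all its conjugates lie in $[-1,1]$. Rational and geodetic angles are definite. So is the angle between any two vectors with totally real algebraic coordinates.

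We use the following observation. Let a finitely generated matrix group over a number field be bounded at every archimedean place. Then

$(*)$ *any subgroup that is bounded at every finite place is finite.*

Indeed, the whole group is integral at all but finitely many places. So the entries of the subgroup have a common denominator and bounded conjugates.

For definite $\theta$, the group $G_\theta(p,q)$ can be written with entries in a totally real field. Its conjugates are then real orthogonal groups, so $(*)$ applies.

It is convenient to put $s=(1-\cos\theta)/2$. Since $s(1-s)=\frac14\sin^2\theta$, we have
$$d(\theta)=\max\{0,-v(s)\}.\tag{4}$$

**Theorem 4:** *Let $\theta$ be definite.*

1. *One of the three cases of Theorem 3 holds if $p$ and $q$ are both prime, or if they are powers of the same prime. The same is true for all $p,q$ if $s$ is integral away from a single prime.*
2. *For each $D$, all but finitely many definite angles with $[\mathbb Q(\cos\theta):\mathbb Q]\le D$ satisfy $G_\theta(p,q)=\mathbb Z_p*\mathbb Z_q$ for all $p$ and $q$.*

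Proof: For part 1, assume that $d(\theta)\le\bar r(p)+\bar r(q)$ at every place, since otherwise we are in case 1. If $p$ and $q$ are prime, then $\bar r=r$ on both. So $G$ fixes a point at every place, and it is finite by $(*)$. Theorem 3 then applies.

If $p$ and $q$ are powers of $\ell$, our assumption makes $s$ integral away from $\ell$. So suppose that $s$ is integral away from $\ell$. Put $a=\ell$ if $\ell\mid p$ and $a=p$ otherwise, and define $b$ from $q$ in the same way. The subgroups of orders $a$ and $b$ have a common fixed point at every place, so they generate a finite group.

Hence $\theta$ is rational or lies in Table 1. In the latter case it is in one of the first three rows, because the others involve two primes. There $d_\ell=2/(\ell-1)$, so $\ell$ divides both $p$ and $q$, and we are in Table 2.

For part 2, suppose that some $G_\theta(p,q)$ is not the free product. Then $v(s)\ge-2/(\ell-1)$ at every place. Since $v(s)$ has denominator at most $D$, we have $v(s)\ge0$ when $\ell>2D+1$. Let $M=\prod_{\ell\le2D+1}\ell^2$. Then $Ms$ is an algebraic integer of degree at most $D$ with all conjugates in $[0,M]$, and there are finitely many of these. ∎

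For example, let $\theta$ be definite and irrational, and let $p,q$ be powers of one prime $\ell$. Then $G_\theta(p,q)=\mathbb Z_p*\mathbb Z_q$ unless $(\ell,\cos^2\theta)$ is $(3,1/9)$, $(3,5/9)$ or $(5,1/5)$.

For rational cosines we can also decide the cases outside Theorem 3. We omit the values $0$ and $1/2$, which give rational angles.

**Theorem 5:** *Let $\cos\theta$ be rational and different from $0$ and $1/2$. Then $G=G_\theta(p,q)$ is the free product $\mathbb Z_p*\mathbb Z_q$, with exactly the following exceptions.*

1. *If $\cos\theta=1/3$ and $3$ divides $p$ and $q$, then $G=A_4*_{\mathbb Z_3}\mathbb Z_{[p,q]}$.*
2. *If $\cos\theta=2/3$, $3$ divides $p$ and $q$, and $pq$ is even, then $G$ is not virtually free.*
3. *If $\cos\theta=1/6$ or $5/6$, and $6$ divides $p$ and $q$, then $G$ is not virtually free.*

Proof: By (4), case 1 of Theorem 3 applies unless $12s\in\mathbb Z$. This leaves $\cos\theta=1/3,\ 2/3,\ 1/6,\ 5/6$, for which $(d_2,d_3)$ is $(0,1)$, $(1,1)$, $(2,1)$, $(2,1)$ respectively. The inequality in Theorem 3 fails at both primes precisely under the divisibility conditions listed. Case 1 is in Table 2.

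Subgroups of virtually free groups are virtually free. So we may take $(p,q)=(6,3)$ in case 2, and $(p,q)=(6,6)$ in case 3.

Suppose that $G$ is virtually free. Being finitely generated, it acts on a tree with finite stabilizers [KPS]. We use the familiar dichotomy for two elliptic generators; compare [KW, CS]. The angle $\theta$ is irrational and is not in Table 1, so no nontrivial power of $A$ shares a fixed point with a nontrivial power of $B$. The segment from a fixed point of $A$ to a fixed point of $B$ therefore contains a point fixed by none of these powers. By Lemma 2, $G=\mathbb Z_p*\mathbb Z_q$. We show that this free product grows too fast.

Let $\alpha$ and $\beta$ be pure quaternions of length $\sqrt3$ along the two axes. Then $\alpha^2=\beta^2=-3$ and $\alpha\beta+\beta\alpha=-6\cos\theta\in\mathbb Z$, so they generate a definite quaternion algebra $\mathcal Q$ over $\mathbb Q$. The rotations of order 6 about the axes are represented by $3+\alpha$ and $3+\beta$. Thus $G\subset \mathcal Q^\times/\mathbb Q^\times$.

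By Lemma 1, $G$ has no fixed point at 2 or at 3, so $\mathcal Q$ splits at both primes. Hence, for $\ell=2,3$, the group $G$ preserves an $(\ell+1)$-regular subtree of $\mathcal T$ with edges of length 1. At every other prime $d(\theta)=0$, and $G$ fixes a point. Applying $(*)$ to the action on the pure quaternions of $\mathcal Q$, we see that $G$ acts on the product of the two regular trees with finite stabilizers.

Choose base points $o_2,o_3$ in the 2-adic and 3-adic trees $\mathcal T$. Let $\delta_\ell(g)$ be the distance from $o_\ell$ to $go_\ell$, and put
$$w(g)=2^{-\delta_2(g)}3^{-\delta_3(g)}.$$
The triangle inequality gives $w(gh)\ge w(g)w(h)$. If the base points are vertices of the regular trees, then $O(2^i3^j)$ elements have $(\delta_2,\delta_3)=(i,j)$. Therefore
$$\sum_{g\in G}w(g)^\kappa<\infty\qquad\text{for every }\kappa>1.\tag{5}$$
Changing the base points alters $w$ by a bounded factor, so (5) holds for every choice.

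Take $o_2$ on the shortest segment between the two geodesics, at distance 1 from the geodesic of $A$. Take $o_3$ to be the midpoint of the corresponding 3-adic segment. An elliptic isometry moves a point by twice its distance from the fixed set. So Lemma 1 gives
$$w(A^3)=\tfrac13,\qquad w(A^{\pm2})=\tfrac14,\qquad w(A^{\pm1})=\tfrac1{12}.$$
These five weights sum to 1. In case 3 the nontrivial powers of $B$ have the same weights. In case 2, $B$ fixes both base points, and its two nontrivial powers have total weight 2.

Let $S$ be the set of products $A^iB^j$ with both factors nontrivial. In the free product, $S$ freely generates a semigroup. Put $M_n(\kappa)=\sum_{g\in S^n}w(g)^\kappa$, so that $M_{nk}(\kappa)\ge M_n(\kappa)^k$. If $M_n(1)>1$ for some $n$, then $M_n(\kappa)>1$ for some $\kappa>1$, contradicting (5). In case 2 we have $M_1(1)\ge2$, and we are done.

In case 3, supermultiplicativity gives $M_n(1)\ge1$. The inequality is strict as soon as one element of $S^n$ has weight greater than the product of the weights of its factors. Now $B^3A^3$ fixes $o_2$. By local finiteness, $(B^3A^3)^k$ also fixes $A^2o_2$ for some $k\ge1$. Hence
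$$A^4(B^3A^3)^kA^2B^3=(A^4B^3)(A^3B^3)^{k-1}(A^5B^3)\in S^{k+1}$$
fixes $o_2$, although its first factor does not. So $M_{k+1}(1)>1$, and again (5) is contradicted. ∎

## §5. Conclusions and Remarks

The rational angles of [RS2] belong to a classification that covers every angle. In an $\ell$-adically discrete group generated by two rotations of finite order, every relation is a consequence of relations in cyclic, dihedral and Platonic subgroups. Such a group is a finite amalgam of finite groups, and so is virtually free. When $\cos\theta$ is rational, Theorem 5 gives the converse: $G_\theta(p,q)$ is virtually free only if it is discrete at some place.

Theorem 3 does not really require $\theta$ to be real. Two elements of finite order in $PGL_2(\overline{\mathbb Q}_\ell)$ with four distinct fixed points can be normalized so that these points are $0,\infty,u,-1/u$. We then read $2/\sin\theta$ as $u+1/u$. The proof is unchanged, since every finite subgroup of $PGL_2(\mathbb C)$ is conjugate into $SO(3)$. This settles, in characteristic zero, the case of two elliptic generators that is left open in [CS].

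As an application, consider rotations of odd order about $k\geq2$ distinct axes that need not be coplanar. Suppose that any two axes meet at a rational angle, and that no axis is perpendicular to two others. Then the rotations generate the free product of their cyclic groups.

To see this, note that by (3) the 2-adic geodesics are pairwise at distances between 1 and 2, with distance 1 only for perpendicular axes. So no geodesic meets the shortest segment between two others. Apply Lemma 2 to a star with trivial group at its center, placed at the midpoint of one such segment. Put each rotation at the nearest point of its geodesic, and take the edge points sufficiently near those points. Since $\bar r$ vanishes on odd integers, all the edge groups are trivial.

The groups that are discrete at no place remain unclassified. One example is $G_\theta(8,9)$ with $\cos^2\theta=1/3$. For definite $\theta$, such a group is discrete in a finite product of $\ell$-adic groups, but in no single factor. This is the setting of the Greenberg–Shalom hypothesis, which predicts that irreducible discrete subgroups of such products are lattices [BF]. Theorem 5 is consistent with that prediction, but does not prove it.

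## References

[BF] N. Brody, D. Fisher, M. Mj and W. van Limbeek: Greenberg–Shalom's commensurator hypothesis and applications, arXiv:2308.07785.

[CR] J. Conway and C. Radin: Quaquaversal tilings and rotations, *Invent. Math.* 132 (1998), 179–188.

[CRS] J. Conway, C. Radin and L. Sadun: Relations in $SO(3)$ supported by geodetic angles, *Discrete Comput. Geom.* 23 (2000), 453–463.

[CS] M. Conder and J. Schillewaert: Discrete two-generator subgroups of $PSL_2$ over non-archimedean local fields, arXiv:2208.12404.

[IJ] C. Ingalls, B. Jordan, A. Keeton, A. Logan and Y. Zaytman: The Clifford-cyclotomic group and Euler–Poincaré characteristics, *Canad. Math. Bull.* 64 (2021).

[K1] F. Kato: $p$-adic Schwarzian triangle groups of Mumford type, arXiv:math/9908174.

[K2] F. Kato: Graph theoretic construction of discrete groups over $p$-adic fields, arXiv:math/0006080.

[KPS] A. Karrass, A. Pietrowski and D. Solitar: Finite and infinite cyclic extensions of free groups, *J. Austral. Math. Soc.* 16 (1973), 458–466.

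[KW] I. Kapovich and R. Weidmann: Two-generated groups acting on trees, *Arch. Math.* 73 (1999), 172–181.

[PV] M. van der Put and H. Voskuil: Discontinuous subgroups of $PGL_2(K)$, *J. Algebra* 271 (2004), 234–280.

[RS1] C. Radin and L. Sadun: Subgroups of $SO(3)$ associated with tilings, *J. Algebra* 202 (1998), 611–633.

[RS2] C. Radin and L. Sadun: On 2-generator subgroups of $SO(3)$, *Trans. Amer. Math. Soc.* 351 (1999), 4469–4480.

[S1] J.-P. Serre: *Trees*. Springer, 1980.

[S2] J.-P. Serre: Le groupe quaquaversal, vu comme groupe $S$-arithmétique, *Oberwolfach Reports* 6 (2009).
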